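\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf A short proof that the four basic slopes\\ suffice for cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mukkamala and P\'alv\"olgyi that the slopes $\{0,\pi/4,\pi/2,-\pi/4\}$ suffice for a straight-line drawing of any cubic graph. The only result it relies on is Petersen's theorem on perfect matchings. No computer is used, and no small graph has to be treated separately.
\end{abstract}

\section{Introduction}

In a {\em straight-line drawing} of a graph, the vertices are distinct points of the plane, each edge is the segment between its ends, and no edge contains a vertex other than its ends. Edges may cross. The {\em slope} of an edge is its angle with the $x$-axis modulo $\pi$, and the slopes $0$, $\pi/4$, $\pi/2$, $-\pi/4$ are called {\em basic}. The {\em slope number} of a graph, introduced by Wade and Chu \cite{wc}, is the least number of slopes that occur in such a drawing.

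Graphs of maximum degree five can have arbitrarily large slope number \cite{bmw,pp}. For maximum degree three, Keszegh, Pach, P\'alv\"olgyi and T\'oth \cite{kppt} proved that five slopes are enough, and that the basic ones are enough if the graph is connected and not cubic ($3$-regular). Mukkamala and Szegedy \cite{ms} drew every connected cubic graph with four slopes, one of which depends on the graph. Engelstein \cite{eng} drew the $3$-connected Hamiltonian cubic graphs with the basic slopes. Mukkamala and P\'alv\"olgyi \cite{mp} then settled the general case. Their result is also the main theorem of the first chapter of Mukkamala's thesis \cite{thesis}.

\begin{theorem}\label{main}
Every graph of maximum degree at most three, and in particular every cubic graph, has a straight-line drawing in which all slopes are basic.
\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.42,v/.style={circle,fill=black,inner sep=1.3pt}]
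\node[v,label=right:$w$] (a0) at (8,2) {};
\node[v] (a1) at (3,7) {};
\node[v] (a2) at (1,5) {};
\node[v] (a3) at (2,4) {};
\node[v] (a4) at (0,2) {};
\node[v,label=below right:$u$] (b0) at (6,0) {};
\node[v] (b1) at (3,-1) {};
\node[v] (b2) at (1,-5) {};
\node[v] (b3) at (2,0) {};
\node[v] (b4) at (0,-4) {};
\draw[thick] (a0)--(a1)--(a2)--(a3)--(a4)--(a0);
\draw[thick] (b0)--(b2)--(b4)--(b1)--(b3)--(b0);
\draw[dashed] (a0)--(b0) (a1)--(b1) (a2)--(b2) (a3)--(b3) (a4)--(b4);
\node at (6.8,5) {$C_1$};
\node at (5,-3) {$C_0$};
\end{tikzpicture}
\hspace{1.5cm}
\begin{tikzpicture}[scale=1.2,v/.style={circle,fill=black,inner sep=1.3pt}]
\node[v,label=left:$s$] (s) at (0,0) {};
\node[v] (p1) at (0,2) {};
\node[v] (q1) at (1,3) {};
\node[v] (p2) at (1,0) {};
\node[v] (q2) at (3,2) {};
\node[v,label=right:$t$] (t) at (3,3) {};
\draw[thick] (s)--(p2)--(q2)--(p1)--(q1)--(t)--(s);
\draw[dashed] (s)--(p1) (q1)--(p2) (q2)--(t);
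\end{tikzpicture}
\caption{The Petersen graph as drawn by Lemma \ref{many}, and $K_{3,3}$ as drawn by Lemma \ref{one}. The matching $M$ is dashed.}
\end{figure}

The proof in \cite{mp,thesis} cuts the graph along a matching and draws the two sides by the theorem of \cite{kppt} on non-cubic graphs. That theorem is itself proved by an induction with many cases and rationally independent coordinates; a corrected version is in \cite[Section 1.2]{thesis}. The cut is found, for graphs on at least $18$ vertices, by girth estimates and a short computer calculation. The smaller graphs require Engelstein's theorem, tables of cubic graphs, and separate drawings of the Petersen and Tietze graphs.

The proof below needs none of this. We reduce to cubic graphs with a perfect matching and give two direct constructions. The first applies if deleting some perfect matching leaves at least two cycles, and the second applies otherwise.

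Several ideas come from earlier work. Drawing a perfect matching vertically goes back to Engelstein (as reported in \cite{thesis}) and to \cite{ms}, where the remaining cycles also climb with slopes $\pm\pi/4$. Closing a cycle at one vertex whose position is left free, and joining two such vertices by a slanted edge, are ideas from \cite{kppt}; see \cite[Lemmas 1.2.2 and 1.2.3]{thesis}. Angelini, Bekos, Katheder, Kaufmann and Pfister \cite{abkkp} read the two coordinates off the two-colored cycles of a $3$-edge-coloring, in order to obtain drawings with right angle crossings. The main new ingredients are an ordering of the matching that lets us close the cycles one at a time (Lemma \ref{many}), and a choice of edge lengths that deals with the single long edge in the second construction (Lemma \ref{one}).

Section 2 contains the proof of Theorem \ref{main}. In Section 3 we recall what it implies about other sets of four slopes.

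\section{Proof of Theorem \ref{main}}

\subsection{Definitions}

All graphs are finite and simple. A {\em basic drawing} is a straight-line drawing in which all slopes are basic. We write $x(v)$ and $y(v)$ for the coordinates of a vertex $v$. A basic drawing stays basic under translation, scaling, reflection in a horizontal or vertical line, and rotation by a multiple of $\pi/4$.

A {\em bridge} of a connected graph is an edge whose deletion disconnects it. If $M$ is a perfect matching of a cubic graph $G$, then $G-M$, the graph obtained by deleting the edges of $M$, consists of disjoint cycles. We use the following classical result; see also \cite[Section 3.4]{lp}.

\begin{theorem}[Petersen \cite{pet}]\label{petersen}
A connected cubic graph with at most two bridges has a perfect matching.
\end{theorem}

\subsection{Preliminaries}

\begin{lemma}\label{bridge}
Let $u_1u_2$ be a bridge of a connected graph $G$ of maximum degree at most three. If both components of $G-u_1u_2$ have basic drawings, then so does $G$.
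\end{lemma}

\begin{proof}
Let $G_i$ be the component containing $u_i$. Some basic slope is unused at $u_i$, so after rotating the two drawings we may assume that no edge of $G_i$ at $u_i$ is horizontal. Take an open disk around $u_1$ that meets the drawing of $G_1$ only in $u_1$ and the edges at $u_1$. Shrink $G_2$ and place it inside this disk, with $u_2$ on top of $u_1$. Now slide $G_2$ to the right by $\varepsilon>0$ and add the horizontal edge $u_1u_2$.

If $\varepsilon$ is small, then $G_2$ and the new edge stay in the disk, so they avoid all vertices of $G_1$ other than $u_1$. Also, the closed segment $u_1u_2$ then meets the drawing of $G_2$ only in $u_2$. The only remaining danger is that a vertex of $G_2$ lies on an edge of $G_1$ at $u_1$. These edges are not horizontal, so this happens for only finitely many values of $\varepsilon$, which we avoid.
\end{proof}

Next we draw a cycle in which all $x$-coordinates but one are prescribed.

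\begin{lemma}\label{cycle}
Let $C=v_0v_1\ldots v_m$ be a cycle, and let $a_1,\ldots,a_m$ be real numbers with $a_j\ne a_{j+1}$ for $1\le j<m$. Then $C$ has a basic drawing such that
\begin{enumerate}
\item[(1)] $x(v_j)=a_j$ for $1\le j\le m$;
\item[(2)] no vertex is lower than $v_0$;
\item[(3)] $v_0$ is strictly to the right of all other vertices if $a_{m-1}<a_m$, and strictly to the left of them if $a_{m-1}>a_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By reflection we may assume that $a_{m-1}<a_m$. Put $v_j=(a_j,b_j)$ for $1\le j\le m$, where $b_1=0$ and $b_{j+1}=b_j+|a_{j+1}-a_j|$. The path $v_1\ldots v_m$ climbs strictly, with slopes $\pm\pi/4$. Along it, $x+y$ never decreases, and it increases on the last edge. Let $c=a_m+b_m$ and put $v_0=(c,0)$. Then (1) and (2) hold. So does (3), since $a_j\le a_j+b_j<c$ for $1\le j<m$, and $a_m<c$.

The edges $v_0v_1$ and $v_0v_m$ lie on the lines $y=0$ and $x+y=c$, and neither line contains a third vertex. The other edges have no vertex in their interior, since no vertex has height strictly between $b_j$ and $b_{j+1}$.
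\end{proof}

\subsection{Drawing strategy}

In the first construction, all edges of the matching but one are vertical, and the cycles are stacked above each other.

\begin{lemma}\label{many}
Let $M$ be a perfect matching of a connected cubic graph $G$. If $G-M$ has at least two cycles, then $G$ has a basic drawing.
\end{lemma}

\begin{proof}
In this proof, ``cycle'' means a cycle of $G-M$. Since $G$ is connected, some edge $e_1=uw$ of $M$ joins two different cycles, say $u\in C_0$ and $w\in C_1$.

\medskip\noindent{\sc Step 1:} {\em Ordering the matching.}
We list the edges of $M$, beginning with $e_1$. At the start, only $C_0$ is {\em visited}. When we list an edge that has an end $v$ on an unvisited cycle $C$, we say that it {\em enters $C$ at $v$}, and $C$ becomes visited. Thus $e_1$ enters $C_1$ at $w$. After $e_i$ we continue as follows.
\begin{enumerate}
\item[(a)] If $e_i$ entered a cycle $C$ at $v$, let $e_{i+1}$ be the edge of $M$ at one of the two neighbors of $v$ on $C$.
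\item[(b)] Otherwise, let $e_{i+1}$ be any unlisted edge of $M$ with an end on a visited cycle. If there is none, stop.
\end{enumerate}
Every listed edge has an end on a cycle that was visited earlier, so it can enter a cycle only at its other end. Hence in case (a), $v$ is the only vertex of $C$ covered by $e_1,\ldots,e_i$, and $e_{i+1}$ has not been listed before. When we stop, no edge leaves the union of the visited cycles. As $G$ is connected, the final list $e_1,\ldots,e_k$ is all of $M$, and every cycle other than $C_0$ has been entered exactly once.

\medskip\noindent{\sc Step 2:} {\em Drawing the cycles.}
Going through the list backwards, we choose numbers $x_k<x_{k-1}<\cdots<x_1$ and draw each cycle separately, so that
\begin{equation}\label{column}
x(v)=x_i\quad\text{whenever $v$ is an end of $e_i$ and $v\ne u$.}
\end{equation}
The last edge $e_k$ enters no cycle, and we set $x_k=0$. Let $i<k$. If $e_i$ enters no cycle, set $x_i=x_{i+1}+1$.

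Suppose that $e_i$ enters $C$ at $v_0$. By rule (a), we can write $C=v_0v_1\ldots v_m$ with $v_m$ an end of $e_{i+1}$. The vertices $v_1,\ldots,v_m$ are ends of edges listed after $e_i$, so \eqref{column} already prescribes their $x$-coordinates $a_1,\ldots,a_m$. Consecutive vertices of $C$ are on different edges of $M$, so consecutive $a_j$ differ. Moreover, $a_m=x_{i+1}$ is the largest number chosen so far, so $a_{m-1}<a_m$. Draw $C$ by Lemma \ref{cycle} and set $x_i=x(v_0)$. By (3), $x_i>x_{i+1}$, as required.

Only $C_0$ is left. Draw it by Lemma \ref{cycle} with $v_0=u$ and the other $x$-coordinates given by \eqref{column}, and reflect it in a horizontal line. Then $u$ is a highest vertex of $C_0$, and no other vertex of $C_0$ has the same $x$-coordinate as $u$. Note also that $w$ is a lowest vertex of $C_1$, by (2).

\medskip\noindent{\sc Step 3:} {\em Stacking the cycles.}
Move $C_1$ vertically so that
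\[
y(w)-y(u)=\begin{cases}|x(w)-x(u)|&\text{if }x(w)\ne x(u),\\ 1&\text{if }x(w)=x(u).\end{cases}
\]
Then $C_1$ lies strictly above $C_0$. Move the remaining cycles vertically into disjoint horizontal strips strictly above $C_1$, and add the edges of $M$.

The vertices are distinct, and no edge of a cycle passes through a vertex, because each cycle is correctly drawn in a strip of its own. The edge $e_1$ has a basic slope, and its interior lies in the open strip $y(u)<y<y(w)$, which contains no vertex. For $i\ge2$, the edge $e_i$ lies on the vertical line $x=x_i$. By \eqref{column}, the only vertex besides its ends that can be on this line is $u$. But if $x(u)=x_i$, then $e_i$ has no end on $C_0$, so it lies strictly above $u$.
\end{proof}

In the second construction, one matching is vertical, one is horizontal, and one is diagonal.

\begin{lemma}\label{one}
Suppose that the edges of a cubic graph $G$ are partitioned into perfect matchings $M$, $A$, $B$, any two of which form a Hamiltonian cycle. Then $G$ has a basic drawing.
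\end{lemma}

\begin{proof}
Fix an edge $st\in B$. Deleting it from the cycles $M\cup B$ and $A\cup B$ leaves two Hamiltonian paths from $s$ to $t$, which we call $P$ and $Q$, respectively. Give the other edges of $B$ the weights $1,2,4,\ldots$ in any order, and give the edges of $M\cup A$ weight $0$. For a vertex $v$, let $P_v$ and $Q_v$ be the parts of $P$ and $Q$ from $s$ to $v$, and set
\[
x(v)=\text{total weight of }P_v,\qquad y(v)=\text{total weight of }Q_v .
\]

Along $P$, the coordinate $x$ is constant on the edges of $M$ and strictly increases on the edges of $B$. So two vertices have the same $x$-coordinate if and only if they are joined by an edge of $M$. The same holds for $y$ and $A$. Hence the vertices are distinct, the edges of $M$ are vertical, the edges of $A$ are horizontal, and none of these edges contains a third vertex.

An edge of $B$ other than $st$ lies on both paths, so its ends differ by its weight in both coordinates, and its slope is $\pm\pi/4$. It has no vertex in its interior, since no vertex has an $x$-coordinate strictly between those of its ends.

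Finally, $P$ and $Q$ have the same total weight, so $st$ lies on the line $y=x$. Suppose that a vertex $v\ne s,t$ is also on this line. By uniqueness of binary expansions, $P_v$ and $Q_v$ contain the same edges of $B$. Every inner vertex of either path is an end of one of these edges, so $P_v$ and $Q_v$ have the same vertex set $U$. The first, third, fifth, \dots\ edges of $P_v$ belong to $M$, and those of $Q_v$ belong to $A$. Therefore both $M$ and $A$ match the set $U$ to itself if $|U|$ is even, and both match $U\setminus\{v\}$ to itself if $|U|$ is odd. In either case we have a set that contains $s$, does not contain $t$, and is left by no edge of $M\cup A$. This is impossible, since $M\cup A$ is a Hamiltonian cycle.
\end{proof}

\subsection{Proof}

We prove Theorem \ref{main} by induction on the number of vertices of the graph $G$. A single vertex is trivial, and different components can be drawn far apart. So by Lemma \ref{bridge} we may assume that $G$ is connected and has no bridge, and that all its degrees are two or three.

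If $G$ is cubic, let $H=G$. Otherwise, obtain $H$ from two disjoint copies of $G$ by joining each vertex of degree two to its twin. An edge inside a copy is not a bridge of $H$, and a joining edge is a bridge only if it is the sole joining edge. In both cases $H$ is a connected cubic graph that contains $G$ and has at most one bridge. It is enough to draw $H$.

If deleting some perfect matching disconnects $H$, we apply Lemma \ref{many}. Otherwise, deleting any perfect matching leaves a Hamiltonian cycle. By Theorem \ref{petersen}, $H$ has a perfect matching $M$. The cycle $H-M$ then has even length, so it splits into two perfect matchings $A$ and $B$. Any two of $M$, $A$, $B$ form the complement of the third, hence a Hamiltonian cycle, and we apply Lemma \ref{one}. \qed

\section{Other slopes and concluding remarks}

Theorem \ref{main} determines all sets of four slopes that work for every cubic graph. For completeness we include this consequence, whose statement and proof are due to Mukkamala and P\'alv\"olgyi \cite{mp}.

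\begin{corollary}
For a set $S$ of four slopes, the following are equivalent.
\begin{enumerate}
\item[(i)] Every cubic graph has a straight-line drawing with slopes in $S$.
\item[(ii)] $K_4$ has a straight-line drawing with slopes in $S$.
\item[(iii)] Some invertible affine map takes $S$ to the basic slopes.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem \ref{main}. Assume (ii). No three vertices of the drawing are collinear, so edges of equal slope have no common end, and each slope is used at most twice. There are six edges, so two slopes are used twice, and the corresponding four edges form a parallelogram. Its sides and diagonals have four different slopes, which make up $S$. An affine map taking it to the unit square gives (iii).
\end{proof}

Lemmas \ref{many} and \ref{one} give integer coordinates, provided that the cycles are moved by integer amounts. These coordinates can be exponentially large in the number of vertices, and we have not tried to reduce them. As far as we know, it is still open whether graphs of maximum degree four have bounded slope number.

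\end{document}
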